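\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bad}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\intdist}[1]{\left\vert\left\langle #1 \right\rangle\right\vert}
\newcommand{\hdim}{\dim_{\mathrm{H}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
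\newtheorem*{examples}{Examples}

\begin{document}

\title[The exact dimension of badly approximable linear forms]
{The exact dimension of sets of badly approximable linear forms over a field of formal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m$ and $n$ and every constant, we determine the Hausdorff dimension of the set of $m\times n$ matrices of Laurent series over a finite field which are badly approximable with that constant. It is the logarithm of the spectral radius of an explicit integer matrix. This refines Kristensen's theorem that the union of these sets has full dimension. We also determine the Lagrange spectrum and extend the dimension formula to all non-increasing approximating functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ with $k$ elements and let $\LL=\F((X^{-1}))$. The degree of a non-zero vector $\ww\in\LL^h$ is the largest exponent of $X$ occurring in it. We put $\norm{\ww}=k^{\deg\ww}$ and $\norm{0}=0$. The closed unit ball of $\LL$ is denoted by $\OO$, and the distance from $\ww$ to $\F[X]^h$ by $\intdist{\ww}$. Vectors are rows, and $m\times n$ matrices are regarded as points of $\LL^{mn}$. Throughout,
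\[
d=m+n,\qquad g=\gcd(m,n),\qquad \omega=d/g .
\]
Implied constants may depend on $k$, $m$ and $n$.

\begin{definition}
For $A\in\LL^{mn}$, and with $\q$ running over $\F[X]^m\setminus\{0\}$, let
\[
c(A)=\inf_{\q}\norm{\q}^m\intdist{\q A}^n,\qquad
c^*(A)=\liminf_{\norm{\q}\to\infty}\norm{\q}^m\intdist{\q A}^n .
\]
The set of \emph{badly approximable matrices} is $\Bad(m,n)=\{A:c(A)>0\}$. We put
\[
\Bad_N(m,n)=\{A\in\LL^{mn}:c(A)\ge k^{-N}\}.
\]
\end{definition}

The non-zero values of $c$ and $c^*$ are powers of $k^g$. We therefore lose nothing by assuming, as we always do, that $N$ is a multiple of $g$.

Kristensen \cite{K} proved that $\Bad(m,n)=\bigcup_N\Bad_N(m,n)$ has Hausdorff dimension $mn$, in analogy with the theorems of Jarn\'ik \cite{J} and Schmidt \cite{Sch} over the reals. Such results have since been extended to weighted approximation, see \cite{KTV} and, for the winning property of real matrices, \cite{Wu}. They concern the union over all constants. For a fixed constant, the real theory provides asymptotic formulas as the constant tends to zero. These are due to Hensley \cite{H} for numbers and to Simmons \cite{Sim} for matrices.

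Over $\LL$ one may ask for exact values. Niederreiter and Vielhaber \cite{NV} found the dimension of $\Bad_N(1,1)$ by means of continued fractions. For $m=1$, Vielhaber and Canales \cite{VC} expressed the dimension of a closely related set, that of the $r$-perfect multisequences, through the largest eigenvalue of a matrix. We know of no earlier exact formula covering $m,n\ge2$. Here we solve the problem for all $k$, $m$, $n$ and $N$.

The Hausdorff measure $\mathcal H^s(E)$ is the limit as $\delta\to0$ of the infimum of $\sum r_i^s$ over countable covers of $E$ by closed balls of radii $r_i<\delta$, and $\hdim E=\inf\{s:\mathcal H^s(E)=0\}$. Our answer is given in terms of the following automaton.

\begin{definition}
The \emph{size} of $z=(x_1,\dots,x_m;y_1,\dots,y_n)\in\Z^d$ is
\[
\abs{z}=\sum_i x_i+\sum_j y_j-d\min z .
\]
A \emph{letter} is a matrix $C\in\F^{mn}$. The vector $z\cdot C$ is obtained from $z$ in two stages.
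\begin{itemize}
\item Go through the pairs $(i,j)$ in lexicographic order. Interchange the current values of $x_i$ and $y_j$ if $C_{ij}\ne0$ and $x_i<y_j$.
\item Add $1$ to every $y_j$.
\end{itemize}
A \emph{state} is a vector whose size is divisible by $g$, taken modulo $\Z(1,\dots,1)$. Let $S_N$ be the finite set of states of size at most $N$, and let $\rho_N$ be the spectral radius of the matrix
\[
M_N(z,z')=\#\{C\in\F^{mn}:z\cdot C=z'\},\qquad z,z'\in S_N .
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
The set $\Bad_N(m,n)$ is non-empty if and only if $N\ge d-g$. In that case
\[
\hdim\Bad_N(m,n)=s_N:=\log_k\rho_N,
\]
and $0<\mathcal H^{s_N}(\Bad_N(m,n)\cap\OO^{mn})<\infty$.
\end{theorem}

The exact value of the measure is given in \eqref{eq:measure}. As an instance of the theorem, if $m$ divides $n$, then the best possible constant is $k^{-n}$, and the matrices attaining it form a set of dimension
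\begin{equation}\label{eq:extremal}
mn+\frac{m}{m+n}\sum_{i=1}^n\log_k(1-k^{-i}).
\end{equation}
The next theorem gives the Lagrange spectrum, the dimensions of its level sets, and two further properties of the numbers $s_N$.

\begin{theorem}\label{thm:spectrum}
The non-zero values of $c$, and those of $c^*$, are exactly the numbers $k^{-N}$ with $g\mid N$ and $N\ge d-g$. For such $N$ the following hold.
\begin{enumerate}
\item The sets $\{c=k^{-N}\}$ and $\{c^*=k^{-N}\}$ have dimension $s_N$, and $s_N<s_{N+g}$.
\item $\hdim\Bad_N(m,n)=\hdim\Bad_N(n,m)$.
\item If $k>2$, then $s_N$ is transcendental.
\end{enumerate}
\end{theorem}

Part (2) is not given by the usual transference principle, which changes the constant. Part (3) can fail for $k=2$, since then $\hdim\Bad_1(1,1)=1/2$.

We also obtain a counterpart of the formulas of Hensley and Simmons. It contains Kristensen's theorem, which is not used in our proofs.

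\begin{theorem}\label{thm:asymptotic}
As $N\to\infty$,
\[
s_N=mn-\frac{\theta}{\log k}\,k^{-N}+O(Nk^{-2N}),\qquad
\theta=\frac{(k^m-1)(k^n-1)(1-k^{1-d})}{\omega\,(k-1)(k^g-1)} .
\]
\end{theorem}

Finally, let $\psi$ be any positive non-increasing function on $\{1,k,k^2,\dots\}$. Let $\Bad(m,n;\psi)$ be the set of $A$ with $\intdist{\q A}\ge\psi(\norm{\q})$ for all $\q\neq0$. For $a\ge0$ put
\[
\beta(a)=\lfloor-\log_k\psi(k^a)\rfloor,\qquad T_a=a+\beta(a)+1,\qquad N_a=n\beta(a)-m(a+1).
\]
Write $o=(0,\dots,0)$. Let $W_T$ be the number of words $C_0\cdots C_{T-1}$ such that $\abs{o\cdot C_0\cdots C_{T_a-1}}\le N_a$ whenever $T_a\le T$.

\begin{theorem}\label{thm:psi}
The set $\Bad(m,n;\psi)$ is non-empty if and only if $N_a\ge0$ for all $a$. In that case
\[
\hdim\Bad(m,n;\psi)=\liminf_{T\to\infty}\frac{\log_kW_T}{T},
\]
and this equals $mn$ if and only if $\frac1a\sum_{i<a}k^{mi}\psi(k^i)^n\to0$ as $a\to\infty$.
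\end{theorem}

We follow the successive minima of a one-parameter family of lattices, as in Dani's correspondence \cite{D} and in the parametric geometry of numbers, developed for function fields by Roy and Waldschmidt \cite{RW}. The bases are updated by operations of the kind used in matrix Pad\'e approximation \cite{BL}. For $m=1$ the automaton is the battery--discharge model of Vielhaber and Canales \cite{VC,VC2}, and the idea of reading a dimension from a finite part of it is theirs.

Section \ref{sec:prelim} collects notation and standard tools. In section \ref{sec:coding} we label the balls in $\OO^{mn}$ by words in such a way that the automaton computes the successive minima exactly. Section \ref{sec:paths} is combinatorial. Its main point is that through every state there is a path whose size is least possible at all past and future times simultaneously. The first three theorems are proved in section \ref{sec:dimension}, and the last in section \ref{sec:psi}.

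\section{Notation, definitions and preliminary results}\label{sec:prelim}

A \emph{path} is a sequence of states $z_t$, indexed by an interval of $\Z$, together with letters $C_t$ such that $z_{t+1}=z_t\cdot C_t$. Along a path,
\begin{equation}\label{eq:phase}
\abs{z_{t+1}}\equiv\abs{z_t}+n \pmod d .
\end{equation}
Hence any $\omega$ consecutive sizes represent the classes $0,g,\dots,d-g$ modulo $d$. A vector is \emph{balanced} if its entries differ by at most $1$. Its size is then less than $d$, so a balanced state of size divisible by $d$ equals $o$.

For $0<r<d$, let $\gamma_rz$ be the multiset obtained from the entries of $z$ by adding $1$ to the $r$ smallest. Put $h_z(t)=\sum\max(t-\zeta,0)$, where $\zeta$ runs over the entries of $z$. Write $z\preceq z'$ if $z$ and $z'$ have the same sum and $h_z\le h_{z'}$ on $\Z$. This is the majorisation order. It implies $\min z\ge\min z'$, and so $\abs z\le\abs{z'}$. The first part of the next lemma is a version of a lemma of Fulkerson and Ryser \cite{FR}.

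\begin{lemma}\label{lem:greedy}
Let $0<r<d$.
\begin{enumerate}
\item If $z\preceq z'$, and $z''$ arises from $z'$ by adding $1$ to any $r$ entries, then $\gamma_rz\preceq z''$.
\item If $z$ is balanced, so is $\gamma_rz$. For any $z$, the multiset $\gamma_r^tz$ is balanced for large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of entries of $z'$ less than $t$ is $h_{z'}(t)-h_{z'}(t-1)$. Hence
\[
h_{z''}(t)\ge\max\{h_{z'}(t)-r,\;h_{z'}(t-1)\},
\]
with equality when $z''=\gamma_rz'$. This gives (1).

The first assertion of (2) is clear. Suppose that $\max z-\min z\ge2$. If $\gamma_r$ raises a maximal entry, it raises all the non-maximal ones. If it fails to raise a minimal entry, it raises only minimal ones. In both cases $\max z-\min z$ is unchanged and the number of entries which are maximal or minimal decreases. In the remaining case $\max z-\min z$ decreases. So a balanced multiset is eventually reached.
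\end{proof}

The \emph{leading vector} of a non-zero $\ww\in\LL^d$ is the coefficient of $X^{\deg\ww}$, an element of $\F^d$. We call $\ww_1,\dots,\ww_d$ \emph{reduced} if their leading vectors are linearly independent. No cancellation can then occur in the top degree, so
\begin{equation}\label{eq:reduced}
\deg\sum_if_i\ww_i=\max_i(\deg f_i+\deg\ww_i),\qquad f_i\in\F[X].
\end{equation}

We use the following parts of Perron--Frobenius theory \cite{Sen}. Let $M$ be a finite irreducible non-negative matrix with spectral radius $\rho>0$. It has a positive right eigenvector $v$ for $\rho$, and its proper principal submatrices have smaller spectral radius. The numbers $M(z,z')v(z')/(\rho v(z))$ are the transition probabilities of a finite irreducible Markov chain. It follows that $\rho^{-t}M^t(z,z)$ has a positive limit along the multiples of the period. It also follows that
\begin{equation}\label{eq:first}
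\sum_{t\ge1}F_t\,\rho^{-t}=1,
\end{equation}
where $F_t$ is the total weight of the paths from $z$ which first return to $z$ at time $t$.

Lower bounds come from the mass distribution principle: if a measure $\nu$ gives mass at most $r^s$ to every ball of small radius $r$, then $\mathcal H^s(E)\ge\nu(E)$ for all Borel sets $E$.

\section{A coding of the unit ball}\label{sec:coding}

In this section vectors in $\Z^d$ are not taken modulo $(1,\dots,1)$. A \emph{ball of level $T$} is a closed ball of radius $k^{-T}$ in $\OO^{mn}$. Let $H=\{0\}\times\F^n\subseteq\F^d$, and define
\[
\Phi_T^A(\q,\p)=\bigl(\q,\;X^T(\q A-\p)\bigr),\qquad(\q,\p)\in\F[X]^m\times\F[X]^n .
\]

\begin{definition}
A ball $B$ of level $T$ has \emph{type} $(x_1,\dots,x_m;y_1,\dots,y_n)$ if $\F[X]^d$ has a basis $\bb_1,\dots,\bb_m,\cc_1,\dots,\cc_n$ with the following property. For every $A\in B$, the images of these vectors under $\Phi_T^A$ are reduced and have degrees $x_1,\dots,x_m,y_1,\dots,y_n$, and the leading vectors of the $\Phi_T^A\cc_j$ lie in $H$.
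\end{definition}

The standard basis shows that $\OO^{mn}$ has type $o$.

\begin{lemma}\label{lem:step}
Let $B$ be a ball of level $T$ and type $z$. There is a bijection $C\mapsto B_C$ from $\F^{mn}$ to the set of balls of level $T+1$ in $B$ such that $B_C$ has type $z\cdot C$.
\end{lemma}

\begin{proof}
Fix $A_0\in B$ and a basis as in the definition. For the moment, degrees and leading vectors refer to images under $\Phi_T^{A_0}$. Given $C$, go through the pairs $(i,j)$ with $C_{ij}\neq0$ in lexicographic order. With $x_i$ and $y_j$ denoting the current degrees, make the substitution
\begin{align*}
\bb_i&\leftarrow\bb_i+C_{ij}X^{x_i-y_j}\cc_j&&\text{if }x_i\ge y_j,\\
(\bb_i,\cc_j)&\leftarrow(X^{y_j-x_i}\bb_i+C_{ij}\cc_j,\;\bb_i)&&\text{if }x_i<y_j .
\end{align*}
Each substitution is invertible over $\F[X]$ and preserves the plane spanned by the two leading vectors involved. So we always have a basis with reduced image. The degrees change as in the first stage of the definition of $z\cdot C$.

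Let $\ee_i$ and $\ee_i'$ be the initial and final leading vectors of $\bb_i$. Let $\ff_j^{(i)}$ be the leading vector of $\cc_j$ after $i$ rows of $C$ have been treated, and put $V_i=H+\langle\ee_1,\dots,\ee_i\rangle$. Then $\ee_1',\dots,\ee_i',\ff_1^{(i)},\dots,\ff_n^{(i)}$ is a basis of $V_i$, and
\begin{equation}\label{eq:row}
\ee_i'=\ee_i+\sum_jC_{ij}\ff_j^{(i-1)}\in\ee_i+V_{i-1}.
\end{equation}
Thus $U(C)=\langle\ee_1',\dots,\ee_m'\rangle$ is a complement of $H$, and $U(C)\cap V_i=\langle\ee_1',\dots,\ee_i'\rangle$.

The map $C\mapsto U(C)$ is injective. Indeed, suppose that two letters give the same space $U$ and agree in their first $i-1$ rows. The difference of their vectors $\ee_i'$ lies in $U\cap V_{i-1}=\langle\ee_1',\dots,\ee_{i-1}'\rangle$ and in the span of the $\ff_j^{(i-1)}$. It is therefore zero, and by \eqref{eq:row} the $i$th rows agree.

The complements of $H$ are the $k^{mn}$ spaces $\{(\uu,-\uu D):\uu\in\F^m\}$ with $D\in\F^{mn}$. We have thus obtained a bijection $C\mapsto D$. Let $B_C$ be the ball of level $T+1$ containing $A_0+X^{-T}D$, and let $A\in B_C$.

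Passing from $\Phi_T^{A_0}$ to $\Phi_T^A$ preserves degrees and acts on leading vectors by $(\uu,\vv)\mapsto(\uu,\vv+\uu D)$. After this change, the leading vectors of the final $\bb_i$ form a basis of $\F^m\times\{0\}$. Those of the final $\cc_j$ consequently project to a basis of $H$.

To pass to $\Phi_{T+1}^A$, we multiply the last $n$ coordinates by $X$. For $\bb_i$, this changes neither the degree nor the first $m$ coordinates of the leading vector. For $\cc_j$, it raises the degree by $1$ and replaces the leading vector by its projection to $H$. The images are again reduced, and $B_C$ has type $z\cdot C$.
\end{proof}

By repeated use of the lemma, we label the balls of level $T$ bijectively by the words of length $T$, compatibly with inclusion. Points $A\in\OO^{mn}$ then correspond bijectively to infinite words $C_0C_1\cdots$. Under the Haar probability measure $\PP$ on $\OO^{mn}$, the letters are independent and uniformly distributed.

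We call $z_T=o\cdot C_0\cdots C_{T-1}$, $T\geq0$, \emph{the path of $A$}. The entries of $z_T$ are non-negative and have sum $nT$. By \eqref{eq:reduced},
\begin{equation}\label{eq:min}
\min_{(\q,\p)\ne0}\deg\Phi_T^A(\q,\p)=\min z_T=\frac{nT-\abs{z_T}}{d}.
\end{equation}

\begin{lemma}\label{lem:dani}
Let $A\in\OO^{mn}$.
\begin{enumerate}
\item For $T>a\ge0$, there is a $\q\ne0$ with $\deg\q\le a$ and $\intdist{\q A}\le k^{a-T}$ if and only if $\min z_T\le a$.
\item $c(A)=k^{-\sup\abs{z_T}}$ and $c^*(A)=k^{-\limsup\abs{z_T}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:min}, since $\deg\Phi^A_T(0,\p)\ge T$ for $\p\ne0$.

If $\intdist{\q A}=0$ for some $\q\ne0$, then $c(A)=c^*(A)=0$. Also $\min z_T$ is bounded, so $\abs{z_T}\to\infty$. Assume now that there is no such $\q$, and write $\norm{\q}^m\intdist{\q A}^n=k^{-e(\q)}$. If $\deg\q=a$ and $\intdist{\q A}=k^{-b}$, then (1) with $T=a+b>a$ gives
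\[
\abs{z_T}\ge nT-da=e(\q).
\]
Conversely, let $T\ge1$ and $a=\min z_T\le nT/d$. The vector $\q$ supplied by (1) satisfies
\[
e(\q)\ge n(T-a)-ma=\abs{z_T}.
\]
It also satisfies $\intdist{\q A}\le k^{-mT/d}$, so $\norm{\q}\to\infty$ as $T\to\infty$. These inequalities prove (2).
\end{proof}

\section{The paths of the automaton}\label{sec:paths}

Let $J$ be the letter all of whose entries are $1$. When $J$ is applied, the $y_j$ never increase during the comparisons, and after row $i$ we have $x_i\ge y_j$ for all $j$. So the $n$ smallest entries end in the $y$-positions, and the entries of $z\cdot J$ are $\gamma_nz$. In particular, the word $J^\omega$ leads from $o$ to $o$ through balanced states. We call this the \emph{balanced loop}. It lies in $S_{d-g}$.

\begin{lemma}\label{lem:minimal}
For every state $z$ there is a path $(\hat z_t)_{t\in\Z}$ with $\hat z_0=z$ such that
\begin{enumerate}
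\item for every path $(z_t)$ with $z_0=z$, we have $\abs{\hat z_t}\le\abs{z_t}$ wherever $z_t$ is defined;
\item $\hat z_t$ is balanced for all sufficiently large $\abs t$.
\end{enumerate}
\end{lemma}

We call $(\hat z_t)$ the \emph{minimal path} through $z$.

\begin{proof}
For $t\ge0$, put $\hat z_t=z\cdot J^t$ and apply Lemma \ref{lem:greedy} with $r=n$.

To go backwards, define $z^-$ as follows. Subtract $1$ from every $y_j$. Then go through the pairs $(i,j)$ in reverse lexicographic order, interchanging $x_i$ and $y_j$ whenever $x_i>y_j$. If $C$ has entry $1$ where an interchange took place and $0$ elsewhere, then $z^-\cdot C=z$. As for $J$, we see that $z^-$ has its $m$ smallest entries in the $x$-positions. Put $\hat z_{t-1}=(\hat z_t)^-$ for $t\le0$.

Up to translation, the entries of any predecessor of a state are found by adding $1$ to its $m$ entries $x_i$. Thus $\hat z_{-1}$ and $z_{-1}$ have the same entries. Each further step backwards applies $\gamma_m$ on our path, and adds $1$ to some $m$ entries on the other. Lemma \ref{lem:greedy} with $r=m$ completes the proof.
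\end{proof}

For $N\ge d-g$, let $G_N$ be the set of states lying on a closed path through $o$ in $S_N$. The restriction of $M_N$ to $G_N$ is irreducible. By \eqref{eq:phase} and the existence of the balanced loop, its period is $\omega$.

\begin{corollary}\label{cor:component}
Let $N\ge d-g$. Every infinite path in $S_N$ starting at $o$ stays in $G_N$. The restriction of $M_N$ to $G_N$ has spectral radius $\rho_N$, and $G_N$ contains a state of size $N$. Moreover, $1<\rho_N<\rho_{N+g}$.
\end{corollary}

\begin{proof}
Suppose that $z$ lies on a doubly infinite path in $S_N$. Then its minimal path lies in $S_N$ and visits $o$ both before and after $z$, so $z\in G_N$. This applies to infinite paths from $o$, which can be extended backwards by the balanced loop. It also applies to closed paths. Hence all cycles of $M_N$ lie in $G_N$, and the restriction has spectral radius $\rho_N$.

The balanced loop contains a state of size $d-g$. For $N\ge d$, let $z$ have non-decreasing entries with sum $N$, such that the first is $0$ and the others differ from each other by at most $1$. The others are then positive. Along the minimal path through $z$, the entries are $\gamma_n^tz$ in the future and $\gamma_m^tz$ in the past.

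Consider any multiset which has a unique least entry and whose other entries differ by at most $1$. The map $\gamma_r$ raises its minimum by $1$, and so lowers its size by $d-r$. The result is either of the same form or balanced. Hence the minimal path through $z$ lies in $S_N$, and $z$ is a state of size $N$ in $G_N$.

It follows that $G_N\subsetneq G_{N+g}$, whence $\rho_N<\rho_{N+g}$. All letters have the same effect on $o$, so $M_N^\omega(o,o)\ge k^{mn}$ and $\rho_N>1$.
\end{proof}

The next lemma comes from reversing time.

\begin{lemma}\label{lem:reverse}
For every $T\ge1$, the trace of $M_N^T$ is unchanged when $m$ and $n$ are interchanged.
\end{lemma}

\begin{proof}
Call a comparison of $x_i$ with $y_j$ an \emph{exchange} if the two values are interchanged. Otherwise, call it an \emph{ascent}, a \emph{tie} or a \emph{descent} according as $x_i<y_j$, $x_i=y_j$ or $x_i>y_j$. These four outcomes arise from $k-1$, $1$, $k$ and $k$ values of $C_{ij}$ respectively. A \emph{history} consists of an initial state and the outcomes of all comparisons. The trace is the sum, over the closed histories of length $T$ in $S_N$, of the weight
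\begin{equation}\label{eq:weight}
(k-1)^{\#\text{exchanges}}\,k^{\#\text{ties}+\#\text{descents}} .
\end{equation}

We claim that a closed history has as many ascents as descents. Write the entries in a row $w=(x_m,\dots,x_1,y_1,\dots,y_n)$, and let the symbols $x_i$ and $y_j$ change places in the row when they are compared. They are adjacent at that moment, with $x_i$ on the left. Consider
\[
\Lambda(w)=\sum_{a<b}\abs{w_a-w_b+\tfrac12},
\]
a variant of the length function of the affine symmetric group. An exchange or a tie leaves the row of numbers unchanged. An ascent increases $\Lambda$ by $1$, and a descent decreases it by $1$.

After all $mn$ comparisons the row reads $(y_1,\dots,y_n,x_m,\dots,x_1)$. The step is completed by applying $w\mapsto(w_2,\dots,w_d,w_1+1)$ a total of $n$ times. This map preserves $\Lambda$, and so does translation by $(1,\dots,1)$. The claim follows.

Now read a closed history backwards, starting just after its last comparison, with $(y_n,\dots,y_1)$ as the new $x$ and $(x_m,\dots,x_1)$ as the new $y$. On states, subtracting $1$ from the old $y$ is the same as adding $1$ to the new $y$. Exchanges remain exchanges and ties remain ties, while ascents and descents are interchanged. The comparisons now come column by column. This order may be replaced by the lexicographic one, since comparisons in different rows and different columns commute.

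We obtain a bijection between the closed histories in $S_N$ for $(m,n)$ and those for $(n,m)$. By the claim, it preserves \eqref{eq:weight}.
\end{proof}

For Theorem \ref{thm:asymptotic} we need to know that a random path returns quickly.

\begin{lemma}\label{lem:return}
Let $\tau$ be the first time $T\ge1$ at which the path of $A$ is in the state $o$. There is an $\eta>0$ such that $\PP(\tau\ge l)\ll e^{-\eta l}$.
\end{lemma}

\begin{proof}
Given a state, let $\xi_1\le\dots\le\xi_d$ be its entries minus their mean. Put
\[
V=\Bigl(\sum\xi_i^2\Bigr)^{1/2},\qquad\delta_r=\xi_{r+1}-\xi_r,\qquad\sigma_r=-(\xi_1+\dots+\xi_r).
\]
Let primes denote the same quantities after $t$ random letters have been applied. We have $\abs{\xi_i'-\xi_i}\le t$, and partial summation gives
\begin{equation}\label{eq:drift}
V'^2-V^2=2\sum_{r<d}\delta_r(\sigma_r'-\sigma_r)+O(t^2).
\end{equation}

Suppose that $\delta_r>t$. The $r$ smallest entries then stay below the others during these $t$ steps. Let $j$ be the number of them in $y$-positions. A comparison never decreases $j$, and the letter $J$ gives $j$ its largest possible value $\min(r,n)$. Each step changes $\sigma_r$ by $rn/d-j$. This is always at most $n$, and from the first occurrence of $J$ onwards it is at most $-1/d$. The mean waiting time for $J$ is $k^{mn}$, so
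\[
\EE(\sigma_r'-\sigma_r)\le-t/d+(n+1)k^{mn}.
\]
Fix $t$ so that the right hand side is at most $-1$.

The terms of \eqref{eq:drift} with $\delta_r\le t$ are bounded, and $\sum\delta_r\ge V/\sqrt d$. Hence $\EE V'^2\le V^2-2V/\sqrt d+O(1)$. It follows that $\EE V'\le V-1/(2\sqrt d)$ outside a finite set $\Sigma$ of states. As $V'-V$ is bounded, there are $\alpha>0$ and $\lambda<1$ with $\EE e^{\alpha V'}\le\lambda e^{\alpha V}$ outside $\Sigma$.

By iteration of this inequality, the times between successive visits to $\Sigma$ have uniformly exponential tails. From any state in $\Sigma$, a bounded number of letters $J$ leads to $o$. So the number of visits to $\Sigma$ before time $\tau$ has an exponential tail as well, and the lemma follows.
\end{proof}

\section{The Hausdorff dimension of $\Bad_N(m,n)$}\label{sec:dimension}

All our sets are invariant under translation by polynomial matrices, so it suffices to work in $\OO^{mn}$.

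\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:phase}, every infinite path has $\limsup\abs{z_T}\ge d-g$. Lemma \ref{lem:dani} therefore gives
\begin{equation}\label{eq:dirichlet}
c(A)\le c^*(A)\le k^{-(d-g)}
\end{equation}
for all $A$. Now let $N\ge d-g$, $s=s_N$ and $E=\Bad_N(m,n)\cap\OO^{mn}$. By Lemma \ref{lem:dani} and Corollary \ref{cor:component}, $E$ consists of the matrices whose path stays in $G_N$. Let $v$ be the positive right eigenvector of the restriction of $M_N$ to $G_N$, normalised by $\max v=1$. We prove that
\begin{equation}\label{eq:measure}
\mathcal H^s(E)=v(o),
\end{equation}
which implies the theorem.

Give a ball of level $T$ the mass $k^{-sT}v(z_T)$ if $z_0,\dots,z_T\in G_N$, and mass $0$ otherwise. By the eigenvector equation, this defines a measure $\nu$ on $E$ of total mass $v(o)$. A ball of radius $r\le 1$ has mass at most $r^s$, so $\mathcal H^s(E)\ge v(o)$.

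Under $\nu/v(o)$ the path is an irreducible Markov chain on $G_N$. It therefore visits every state infinitely often, almost surely. Choose $z^*$ with $v(z^*)=1$, and let $T'<T''$. If the path of $A\in E$ visits $z^*$ during $[T',T'']$, cover $A$ by the ball whose level is the first time of such a visit. These balls are disjoint, and each has $r^s$ equal to its mass. They contribute at most $v(o)$ to $\sum r_i^s$.

Cover the rest of $E$ by balls of level $T''$. Their contribution is at most $1/\min v$ times the mass of the paths avoiding $z^*$ during $[T',T'']$. This tends to $0$ as $T''\to\infty$. Since $T'$ is arbitrary, \eqref{eq:measure} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Let $N\ge d-g$. Since $G_N$ contains a state of size $N$, we have $c(A)=c^*(A)=k^{-N}$ for $\nu$-almost all $A$. With \eqref{eq:dirichlet}, this determines the values of $c$ and $c^*$. It also shows that both level sets have dimension at least $s_N$.

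If $c^*(A)\ge k^{-N}$, then the path of $A$ stays in $S_N$ from some time $T'$ onwards. For fixed $T'$, such matrices are covered by at most $\rho_N^{T+o(T)}$ balls of level $T$. Hence $\hdim\{c^*\ge k^{-N}\}\le s_N$. Together with Corollary \ref{cor:component}, this proves (1). Part (2) follows from Lemma \ref{lem:reverse}, as the traces of the powers of a matrix determine its spectral radius.

For (3), note that $z\cdot C$ depends only on the support of $C$. The number of letters with a given non-empty support is divisible by $k-1$. So $M_N$ is congruent modulo $k-1$ to the matrix describing the zero letter. That matrix is nilpotent, because the zero letter increases $y_1-x_1$, which is bounded on $S_N$.

Thus the characteristic polynomial of $M_N$ is congruent to a power of the variable, and $\rho_N^l/(k-1)$ is an algebraic integer for all large $l$. If the positive number $s_N$ were rational, $k-1$ would divide a power of $k$, which forces $k=2$. For $k>2$ the number $s_N$ is therefore irrational, while $k^{s_N}$ is algebraic. By the Gelfond--Schneider theorem, $s_N$ is transcendental.
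\end{proof}

\begin{examples}
For $m=n=1$, there are $(k-1)k^j$ paths from $o$ which first return at time $2j$, and their largest size is $j$. So \eqref{eq:first} becomes $(k-1)\sum_{j=1}^Nk^{j(1-2s_N)}=1$, which is the result of \cite{NV}.

Next let $m\mid n$ and $N=d-g=n$, so that $\omega=1+n/m$. A path from $o$ in $S_n$ is back at $o$ at time $\omega$. Conversely, a return at time $\omega$ means that $\min z_\omega=\omega-1$. Then $\min z_T\ge T-1$, and so $\abs{z_T}\le n$, for $1\le T\le\omega$. By Lemma \ref{lem:dani}(1), the return occurs exactly when the coefficient of $X^{-1}$ in $\q A$ is non-zero for all $\q\ne0$ of degree less than $n/m$. This says that a uniformly random $n\times n$ matrix over $\F$ is invertible. Hence $\rho_n^\omega=k^{mn\omega}\prod_{i=1}^n(1-k^{-i})$, which gives \eqref{eq:extremal}.

Other cases are finite computations with $M_N$. The dimension of $\Bad_3(1,2)$ is $\frac13\log_kt$, where $t$ is the positive root of
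\[
t^2-k^3(k-1)(k^2+k-1)\,t-k^6(k-1)^2(k^2-1).
\]
For $k=2$, the dimension of $\Bad_4(2,2)$ is $2+\frac12\log_2t=3.868\ldots$, where $t$ is the largest real root of $t^5-11t^4-30t^3-15t^2+108$.
\end{examples}

We turn to large $N$. For the rest of this section, let $K=k^{-N}$, $\beta(a)=\lfloor(N+ma)/n\rfloor$ and $T_a=a+\beta(a)+1$. A \emph{solution of degree $a$} is a pair $(\q,\p)\in\F[X]^d$ with $\deg\q=a\ge0$ and $\norm{\q A-\p}<k^{-\beta(a)}$. Equivalently, $\norm{\q}^m\norm{\q A-\p}^n<K$. Thus $A\in\Bad_N(m,n)$ if and only if there is no primitive solution, that is, none with coprime coordinates. We need a classical type of overlap estimate.

\begin{lemma}\label{lem:pairs}
For all $a,a'\ge0$, the expected number of pairs of linearly independent solutions of degrees $a$ and $a'$ is $O(K^2)$.
\end{lemma}

\begin{proof}
Put $b=\beta(a)$ and $b'=\beta(a')$. Since $k^{m(a+1)-nb}\ll K$, it suffices to show that each choice of $\q$ and $\q'$ contributes at most $k^{-nb-nb'}$. If $\q$ and $\q'$ are independent over $\F(X)$, this holds because $(\q A,\q'A)$ is uniformly distributed modulo $\F[X]^{2n}$.

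Otherwise $\q=f\ww$ and $\q'=f'\ww$, with $f,f'$ coprime polynomials and $\ww\in\F[X]^m$. The vector $\ww A$ is uniformly distributed modulo $\F[X]^n$. It has to lie in the open balls about $\p/f$ and $\p'/f'$ of radii $\delta=k^{-b}/\norm f$ and $\delta'=k^{-b'}/\norm{f'}$.

The vector $\mathbf r=f'\p-f\p'$ is non-zero by independence, and it determines this pair of balls up to a common translation by $\F[X]^n$. The balls meet only if $\norm{\mathbf r}<\norm{ff'}\max(\delta,\delta')$. This leaves at most $(\norm{ff'}\max(\delta,\delta'))^n$ non-zero values of $\mathbf r$. Each contributes at most $\min(\delta,\delta')^n$, and the product is $k^{-nb-nb'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Let $Y_a$ be the number of primitive solutions of degree $a$, counted up to factors in $\F^*$. Let $Z(a,T)$ be the number of pairs $(\q,\p)$ with $\deg\q=\deg\Phi_T^A(\q,\p)=a$. Every non-zero pair is uniquely a monic polynomial times a primitive pair, and there are $k^j$ monic polynomials of degree $j$. Hence
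\begin{equation}\label{eq:primitive}
(k-1)Y_a=Z(a,T_a)-kZ(a-1,T_a).
\end{equation}
For $\q\ne0$, the vector $\q A$ is uniformly distributed modulo $\F[X]^n$. So for $a\ge1$,
\begin{equation}\label{eq:mean}
\EE Y_a=\frac{(k^m-1)(1-k^{1-d})}{k-1}\,k^{ma-n\beta(a)} .
\end{equation}

By \eqref{eq:reduced} and the definition of type, with $z_T=(x;y)$ we have
\[
Z(a,T)=k^{h_{z_T}(a+1)}\bigl(1-k^{-\#\{i:\,x_i\le a\}}\bigr).
\]
This also holds for $a<0$, when both sides vanish, and it depends only on the vector $z_T-(a,\dots,a)$. Regard $Y_a$ as a reward paid at time $T_a$. Since $T_{a+n/g}=T_a+\omega$, the reward paid at a time $T$ depends only on the state and on $T$ modulo $\omega$. Returns to $o$ occur at multiples of $\omega$. Hence the successive excursions from $o$, together with their rewards, are independent and identically distributed.

Let $Y$ be the total reward in the first excursion. Then $Y=0$ if and only if this excursion stays in $S_N$. To see this, apply Lemma \ref{lem:dani} to the matrix whose word repeats the excursion for ever.

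By the renewal--reward theorem, the mean reward per unit time tends to $\EE Y/\EE\tau$. As $a$ runs through $n/g$ consecutive integers, $N+ma-n\beta(a)$ runs through $0,g,\dots,n-g$. So \eqref{eq:mean} gives
\[
\EE Y=\theta K\,\EE\tau .
\]
Apply the same theorem to the reward $Y(Y-1)\mathbf 1_{\{\tau\le l\}}$. It counts pairs of independent solutions whose times differ by at most $l$. Lemma \ref{lem:pairs} gives
\[
\EE[Y(Y-1);\tau\le l]\ll lK^2\qquad\text{for all }l\ge1 .
\]

Let $L$ be a sufficiently large constant multiple of $N$. By these bounds, Lemma \ref{lem:return} and the Cauchy--Schwarz inequality,
\[
\EE[Y;\tau>L]\le\sum_{l>L}\bigl(\EE[Y^2;\tau=l]\,\PP(\tau=l)\bigr)^{1/2}\ll\sum_{l>L}l^{1/2}e^{-\eta l/2}\ll K^2 .
\]
As $0\le Y-\mathbf 1_{\{Y>0\}}\le\min\{Y,Y(Y-1)\}$, we obtain
\begin{equation}\label{eq:hit}
\PP(Y>0)=\theta K\,\EE\tau+O(NK^2).
\end{equation}
In particular, $\EE[\tau;Y>0]\le L\,\PP(Y>0)+\EE[\tau;\tau>L]\ll NK$.

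Put $\kappa=(mn-s_N)\log k\ge0$. Equation \eqref{eq:first} for $G_N$ and the state $o$ says that $\EE[e^{\kappa\tau};Y=0]=1$, that is,
\[
\PP(Y>0)=\EE[e^{\kappa\tau}-1;Y=0].
\]
The right hand side is at least $\kappa\,\PP(Y=0)$, so $\kappa\ll K$. By Lemma \ref{lem:return} it therefore equals $\kappa\,\EE\tau+O(NK^2)$ for large $N$. Comparison with \eqref{eq:hit} gives $\kappa=\theta K+O(NK^2)$.
\end{proof}

\section{The Hausdorff dimension of $\Bad(m,n;\psi)$}\label{sec:psi}

The bound on the size now varies with time. Minimal paths allow us to force regular returns to $o$ at a negligible cost, whatever the bounds may be.

\begin{proof}[Proof of Theorem \ref{thm:psi}]
If $\beta(0)\le0$, then $N_0<0$ and the set is empty. Assume that $\beta(0)\ge1$. Since $\beta$ is non-decreasing, $A\notin\Bad(m,n;\psi)$ exactly when, for some $a$, there is a $\q\ne0$ with $\deg\q\le a$ and $\intdist{\q A}\le k^{-\beta(a)-1}$. By Lemma \ref{lem:dani}(1) and \eqref{eq:min}, a matrix $A\in\OO^{mn}$ thus lies in $\Bad(m,n;\psi)$ if and only if $\abs{z_{T_a}}\le N_a$ for all $a$.

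Call a path on an interval of times \emph{admissible} if, on that interval, it satisfies these inequalities and $\abs{z_T}\equiv nT\pmod d$. The set is empty if some $N_a$ is negative. Otherwise the repeated balanced loop is admissible, because $N_a\equiv nT_a\pmod d$. This proves the first assertion, and from now on all $N_a\ge0$. The upper bound for the dimension follows by covering with $W_T$ balls of level $T$.

Let $0<\epsilon<1$. By Theorem \ref{thm:asymptotic}, choose $R$ with $s_R>mn-\epsilon$. The positive constants $c_1,c_2,c_3$ below depend on $R$. For each multiple $t\ge0$ of $\omega$, at least $c_1k^{(mn-\epsilon)t}$ words of length $t$ lead from $o$ to $o$ within $S_R$. Call the time $T_a$ \emph{tight} if $N_a<R$. Choose a positive multiple $\Delta$ of $\omega$ such that the minimal path through every state of $S_R$ is balanced for $\abs t\ge\Delta-\omega$.

Let $L>2\Delta$ be a multiple of $\omega$, and put
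\[
I_j=[jL,(j+1)L],\qquad I_j'=[jL+\Delta,(j+1)L-\Delta].
\]
Let $P_j$ be the largest number of admissible paths on $I_j$ with a common initial state. Let $Q_j$ be the number of admissible paths on $I_j$ from $o$ to $o$. Clearly
\begin{equation}\label{eq:product}
W_{lL}\le P_0\cdots P_{l-1}.
\end{equation}
We claim that, with $c_3$ independent of $j$ and $L$,
\begin{equation}\label{eq:blocks}
Q_j\ge c_3k^{-\epsilon L}P_j .
\end{equation}

Suppose that $u\le u'$ are multiples of $\omega$ in $I_j$ and that $[u,u']\cap I_j'$ contains no tight time. Then there are at least
\begin{equation}\label{eq:free}
c_2k^{(mn-\epsilon)(u'-u)}
\end{equation}
admissible paths on $[u,u']$ from $o$ to $o$. Indeed, we may follow the balanced loop outside $I_j'$ and any loop in $S_R$ inside it. This proves \eqref{eq:blocks} when $I_j'$ contains no tight time.

Otherwise, let $t\le t'$ be the first and last tight times in $I_j'$. Let $u$ and $u'$ be the multiples of $\omega$ in $[t-\Delta,t-\Delta+\omega)$ and $(t'+\Delta-\omega,t'+\Delta]$ respectively. The paths counted by $P_j$ give at least $P_jk^{-mn(L-t'+t)}$ different words between the times $t$ and $t'$. Choose one path for each such word.

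For each chosen path, $z_t$ and $z_{t'}$ lie in $S_R$. Replace its parts on $[u,t]$ and $[t',u']$ by the corresponding parts of the minimal paths through these two states. By Lemma \ref{lem:minimal}, the result is admissible on $[u,u']$. It is balanced at the times $u$ and $u'$, and hence equal to $o$ there. By \eqref{eq:free}, applied to $[jL,u]$ and $[u',(j+1)L]$, it has at least $c_2^2k^{(mn-\epsilon)(L-t'+t-2\Delta)}$ extensions counted by $Q_j$. This proves \eqref{eq:blocks}.

Fix $L$ so large that $c_2,c_3\ge k^{-\epsilon L}$. Choose one of the $Q_j$ paths on each $I_j$, uniformly and independently. This defines a probability measure on $\Bad(m,n;\psi)$ which gives mass at most $(Q_0\cdots Q_{l-1})^{-1}$ to each ball of level at least $lL$. By the mass distribution principle, \eqref{eq:product} and \eqref{eq:blocks},
\begin{equation}\label{eq:lower}
\hdim\Bad(m,n;\psi)\ge\liminf_{l\to\infty}\frac1{lL}\sum_{j<l}\log_kQ_j\ge\liminf_{T\to\infty}\frac{\log_kW_T}T-2\epsilon .
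\end{equation}
The dimension formula follows.

It remains to prove the criterion for full dimension. We have $k^{ma}\psi(k^a)^n\asymp k^{-N_a}$ and $nT_a=d(a+1)+N_a$. So the averages in the theorem tend to $0$ if and only if the tight times have density zero for every $R$. If this holds, then by \eqref{eq:free} we have $Q_j\ge k^{(mn-2\epsilon)L}$ for all $j$ outside a set of density zero. By \eqref{eq:lower}, the dimension is $mn$.

Suppose instead that for some $R$ the tight times have positive upper density. For large fixed $L$, so do the $j$ for which $I_j$ contains more than $2R$ tight times. Such an interval contains two tight times at least $2R$ apart, and an admissible path has $\abs{y_1-x_1}<R$ at both. The zero letter increases $y_1-x_1$ by $1$. The zero word is therefore inadmissible on $I_j$ for every initial state, and $P_j\le k^{mnL}-1$. By \eqref{eq:product}, the dimension is less than $mn$.
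\end{proof}

\end{document}
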